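\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[PCF Polynomials with Good Reduction Everywhere]
{Post-Critically Finite Polynomials with Good Reduction Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the post-critically finite polynomials of prime-power degree over $\Qbar$ that have potentially good reduction at every finite place. Each is a Chebyshev polynomial, up to sign and conjugacy, or a composition of unicritical polynomials. In particular, this answers a question of Habegger and Schmidt. We obtain the same classification in all degrees up to $13$ and in a set of degrees of positive lower density. We also show that a plane tree has good reduction outside a single prime $p$ if and only if its monodromy group is a $p$-group.
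\end{abstract}

\subjclass[2020]{Primary 37P05; Secondary 11G32, 30C50}
\keywords{post-critically finite polynomials, good reduction, Grunsky inequality, plane trees}

\maketitle

\section{Introduction}

A polynomial is \emph{post-critically finite} (PCF) if each of its critical points has a finite forward orbit. In arithmetic dynamics these maps are often compared with elliptic curves with complex multiplication; see \cite{Silverman} for background on the subject. A CM elliptic curve has potentially good reduction at every prime, but a PCF polynomial need not. For instance, $z^3-\frac32z^2$ is PCF, and no change of coordinate gives it good reduction at $2$ \cite{Ingram}. In this paper we ask which PCF polynomials do share this property of CM curves.

We say that $f\in\Qbar[z]$ has \emph{potentially good reduction} at a finite place $v$ if some affine conjugate of $f$ is monic with $v$-integral coefficients. Every monic conjugate that fixes $0$ is then $v$-integral, since it is obtained from the integral one by moving a fixed point to the origin and scaling by a root of unity. Thus $f$ has potentially good reduction everywhere exactly when it is conjugate to a monic polynomial over the ring $\OO$ of all algebraic integers.

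Earlier work treats one prime at a time. A PCF polynomial of degree $d$ has potentially good reduction above $p$ if $p>d$ or if $d$ is a power of $p$; see Epstein \cite{Epstein} and Anderson \cite[Section 4]{Anderson}. Anderson, Manes and Tobin \cite{AMT2} study the primes at which bad reduction can persist. Over a fixed number field there are only finitely many PCF polynomials of each degree up to conjugacy \cite{Ingram}, and the cubics over $\QQ$ are listed in \cite{AMT1}. Over $\OO$, on the other hand, there are infinitely many in every degree.

Habegger and Schmidt \cite{HS} recently proved Lehmer-type height bounds for monic, hyperbolic PCF polynomials in $\OO[z]$ of prime-power degree with integral barycenter. They ask whether their results apply to polynomials with more than one critical point. They give the example $(z^2-1)^2$, and leave open whether there is a cubic example.

Our results hold in the following degrees. Call a triple $(a,b,c)$ of positive integers \emph{resonant} if
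\[
 1<a<b,\quad \gcd(a,b)=1,\quad c\mid a+b,\quad a+b\le 2ac,\quad a<6c.
\]
Call $d\ge2$ \emph{admissible} if at least one of these conditions holds:
\begin{enumerate}
\item $d$ is a prime power;
\item $d\le13$;
\item $d$ is prime to $6$, and $abc\nmid d$ for every resonant triple $(a,b,c)$.
\end{enumerate}
Condition (3) holds for all $d=p^rq^s$ with primes $p,q\ge5$, and it holds on a set of positive lower density (Proposition~\ref{density}).

A polynomial is \emph{unicritical} if it has exactly one finite critical point. We write $T_d$ for the monic Chebyshev polynomial of degree $d$. Our main theorem is as follows.

\begin{thm}\label{main}
Let $f\in\Qbar[z]$ be a PCF polynomial of admissible degree $d$. Then $f$ has potentially good reduction at every finite place if and only if $f$ is conjugate to $\pm T_d$ or is a composition of unicritical polynomials.
\end{thm}

Chebyshev polynomials are not hyperbolic, so we obtain the following answer to the question of Habegger and Schmidt.

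\begin{cor}\label{hscor}
A monic, hyperbolic PCF polynomial in $\OO[z]$ of prime-power degree is a composition of unicritical polynomials. If its degree is prime, it has only one critical point. In particular, there is no such cubic with two critical points.
\end{cor}

\begin{rem}
The question about cubics is worded in \cite{HS} with ``algebraic coefficients.'' We read it with algebraic integer coefficients, which the theorems of that paper require. Without integrality, $z^3+\frac32z$ is an example.
\end{rem}

Theorem~\ref{main} also shows that good reduction everywhere forces every equation $f^n(z)=t$ to be solvable by radicals. We do not know whether the theorem holds in all degrees. The first case that we leave open is $d=14$.

The proof uses the integrality of the critical points to show that certain coefficients of the Riemann map of the filled Julia set have small denominators. It then uses Grunsky's inequality to show that all their conjugates are small. Combining area inequalities with integrality is an old idea, found in Friedman's work \cite{Friedman} on univalent functions with integer coefficients. Congruences and capacity are also played against each other, in a different way, by Dimitrov \cite{Dimitrov} and in \cite{HS}.

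Section 2 recalls the facts about conformal maps that we need and states Theorem~\ref{decomp}, a version of our result with no dynamics in it. Section 3 contains the coefficient computations. We treat prime-power degrees in Section 4, and the other admissible degrees in Section 5, where we also deduce Theorem~\ref{main}. Section 6 gives the application to plane trees.

\section{Notation and Tools}

We regard $\Qbar$ as a subfield of $\CC$. Critical points and critical values are always finite ones. We repeatedly use two facts: an algebraic integer whose conjugates all have absolute value less than $1$ is zero, and a nonzero algebraic integer whose conjugates all have absolute value at most $1$ is a root of unity.

The Dickson polynomial $D_n(z,\eta)$ is defined by
\[
 D_n(w+\eta w^{-1},\eta)=w^n+\eta^nw^{-n},
\]
so that $T_n(z)=D_n(z,1)$. For $n\ge3$ its critical values are $\pm2\eta^{n/2}$.

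By a \emph{continuum} we mean a compact connected set $E\subset\CC$ with more than one point and with connected complement. There is a unique conformal map
\[
 \Phi_E(z)=z+O(1)
\]
from $\CC\setminus E$ onto a domain $\{|w|>\rho\}$, and $\rho=\capa(E)$ is the capacity of $E$. The diameter of $E$ is at most $4\capa(E)$, with equality only if $E$ is a line segment \cite[Chapter 1]{Pommerenke}.

Suppose that $f\in\CC[z]$ is monic of degree $d$ and that a continuum $E$ contains its critical values. Then $f$ is an unramified covering over the punctured disk $\CC\setminus E$, and this covering is connected because $f$ has a single pole. It is therefore equivalent to $w\mapsto w^d$. Hence $f^{-1}(E)$ is a continuum, and
\begin{equation}\label{pullback}
 \Phi_{f^{-1}(E)}^{\,d}=\Phi_E\circ f,\qquad \capa\bigl(f^{-1}(E)\bigr)=\capa(E)^{1/d}.
\end{equation}

Now let $K$ be any continuum, let $\Phi=\Phi_K$, and let $\Psi$ be the inverse of $\Phi$. The \emph{Faber polynomial} $F_k$ is the polynomial part of the expansion of $\Phi(z)^k$ at infinity. The \emph{Grunsky coefficients} $c_{k,l}$ are defined by
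\[
 F_k(\Psi(w))=w^k+k\sum_{l\ge1}c_{k,l}w^{-l}.
\]
If $\capa(K)\le1$, then $\Psi$ is univalent on $\{|w|>1\}$. We need the following case of Grunsky's inequality; see \cite[Section 3.1]{Pommerenke}.

\begin{prop}\label{grunsky}
If $\capa(K)\le1$, then for every $k\ge1$,
\[
 \sum_{l\ge1}kl\,|c_{k,l}|^2\le1.
\]
\end{prop}

Let $\Ccal$ be the set of monic polynomials $f\in\OO[z]$ of degree at least $2$ such that
\begin{enumerate}
\item[(i)] the critical points of $f$ lie in $\OO$, and
\item[(ii)] for every $\sigma\in\Gal(\Qbar/\QQ)$, the critical values of $f^\sigma$ lie in some continuum of capacity at most $1$.
\end{enumerate}
Condition (i) says that $f'/\deg f$ belongs to $\OO[z]$. Most of the paper is devoted to the next statement.

\begin{thm}\label{decomp}
Every $f\in\Ccal$ of admissible degree is a composition of polynomials of the forms
\[
 (z+\alpha)^p+\beta\qquad\text{and}\qquad D_q(z+\alpha,\eta)+\beta,
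\]
where $p$ is a prime, $q$ is an odd prime, $\alpha,\beta\in\OO$, and $\eta$ is a root of unity.
\end{thm}

\section{Preliminary Lemmas}

A polynomial of degree $d$ is \emph{centered} if its coefficient of $z^{d-1}$ is zero. It is \emph{indecomposable} if it is not a composition of two polynomials over $\Qbar$ of degree at least $2$.

\begin{lem}\label{reduce}
Let $f\in\Ccal$.
\begin{enumerate}
\item There is a $t\in\OO$ such that $f(z-t)$ is centered and lies in $\Ccal$.
\item If $f$ is decomposable, then $f=g\circ h$ with $g,h\in\Ccal$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=z^d+dt\,z^{d-1}+\cdots$. Then $f'/d=z^{d-1}+(d-1)t\,z^{d-2}+\cdots$. Both $dt$ and $(d-1)t$ lie in $\OO$, so $t$ does too. This proves (1).

For (2), we may write $f=g\circ h$ with $g,h$ monic of degree at least $2$ and $h(0)=0$. The roots of $h$ are roots of $f-f(0)$, so $h\in\OO[z]$. The roots of $g$ are images under $h$ of roots of $f$, so $g\in\OO[z]$. Similarly, the critical points of $h$ are critical points of $f$, and those of $g$ are images under $h$ of critical points of $f$. Thus $g$ and $h$ satisfy (i).

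Let $E$ be a continuum as in (ii) for $f^\sigma$. It contains the critical values of $g^\sigma$. By \eqref{pullback}, the set $(g^\sigma)^{-1}(E)$ is a continuum of capacity at most $1$, and it contains the critical values of $h^\sigma$. Thus $g$ and $h$ satisfy (ii).
\end{proof}

For the rest of this section, let
\[
 f(z)=z^d+a_2z^{d-2}+\dots+a_d\in\Ccal
\]
be centered. Choose a continuum $E$ as in (ii) for $f$, and let $\Phi$, $\Psi$, $F_k$ and $c_{k,l}$ be attached to $K=f^{-1}(E)$. Define $\lambda_n$ and $A_n(k)$ by
\begin{equation}\label{expand}
 \frac{\Phi(z)^k}{z^k}=\exp\Bigl(-k\sum_{n\ge1}\lambda_nz^{-n}\Bigr)=\sum_{n\ge0}A_n(k)z^{-n}.
\end{equation}
By \eqref{pullback} we have $\Phi^d=f+O(1)$. Hence
\begin{equation}\label{logf}
 \log\frac{f(z)}{z^d}=-d\sum_{n<d}\lambda_nz^{-n}+O(z^{-d}).
\end{equation}
In particular $\lambda_1=0$, and $a_n=A_n(d)$ for $2\le n<d$. For $n<d$, the number $\lambda_n$ is a polynomial over $\QQ$ in the coefficients of $f$, so replacing $f$ by $f^\sigma$ replaces $\lambda_n$ by $\sigma(\lambda_n)$. As $\Ccal$ is Galois stable, every estimate for these numbers that we derive from Proposition~\ref{grunsky} holds for all of their conjugates.

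We single out two indices, when they exist:
\begin{align*}
 i&=\min\{n<d:\lambda_n\ne0\},\\
 j&=\min\{n<d:\lambda_n\ne0\text{ and }i\nmid n\}.
\end{align*}
Then $2\le i<j$, and both indices are the same for all conjugates of $f$. From \eqref{expand} we read off that $A_0(k)=1$, and that $A_n(k)=0$ if $0<n<i$, or if $n<j$ and $i\nmid n$. Moreover,
\begin{equation}\label{Avalues}
 A_i(k)=-k\lambda_i,\quad A_j(k)=-k\lambda_j,\quad
 A_{i+j}(k)=-k\lambda_{i+j}+k^2\lambda_i\lambda_j.
\end{equation}
Indeed, in a nonzero product $\lambda_{n_1}\cdots\lambda_{n_r}$ every index is at least $i$. If the sum of the indices is not divisible by $i$, then one of them is at least $j$.

\begin{lem}\label{integral}
We have $n\lambda_n\in\OO$ for all $n<d$. If $n<d$ is one of $i$, $j$ and $i+j$, then $\gcd(n,d)\lambda_n\in\OO$.
\end{lem}

\begin{proof}
Differentiating \eqref{logf} gives
\[
 \frac{zf'(z)}{d\,f(z)}=1+\sum_{n<d}n\lambda_nz^{-n}+O(z^{-d}).
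\]
The left side is a quotient of monic polynomials over $\OO$, so its expansion has coefficients in $\OO$. This proves the first claim. Taking $k=d$ in \eqref{Avalues}, we find
\[
 d\lambda_i=-a_i,\qquad d\lambda_j=-a_j,\qquad d\lambda_{i+j}=a_ia_j-a_{i+j},
\]
the last when $i+j<d$. So both $n\lambda_n$ and $d\lambda_n$ are integral for these indices, and the second claim follows.
\end{proof}

\begin{lem}\label{coeffs}
If $k+l=n$ with $n\in\{i,j\}$, then $c_{k,l}=\lambda_n$. If $k+l=i+j$ and $k\le l$, then
\[
 c_{k,l}=\lambda_{i+j}-\bigl(i+j-\min\{k,i\}\bigr)\lambda_i\lambda_j.
\]
\end{lem}

\begin{proof}
Integrating over large circles and substituting $w=\Phi(z)$, we have
\[
 kl\,c_{k,l}=\frac{1}{2\pi\sqrt{-1}}\oint F_k(\Psi(w))\,lw^{l-1}\,dw
 =\frac{1}{2\pi\sqrt{-1}}\oint F_k(z)\,(\Phi^l)'(z)\,dz.
\]
Since $F_k(z)=\sum_{r=0}^kA_r(k)z^{k-r}$, this becomes
\begin{equation}\label{residue}
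 kl\,c_{k,l}=-\sum_{r=0}^{k-1}(k-r)A_r(k)A_{k+l-r}(l).
\end{equation}

If $k+l=i$, the terms with $r>0$ vanish because $r<i$. If $k+l=j$, they vanish because $r$ and $j-r$ are less than $j$ and are not both divisible by $i$. In both cases the term $r=0$ gives $c_{k,l}=\lambda_{k+l}$.

Now let $k+l=i+j$ with $k\le l$, so that $k<j$. A nonzero term of \eqref{residue} must have $i\mid r$. Then $i\nmid i+j-r$, which forces $i+j-r\ge j$. Hence $r=0$ or $r=i$. By \eqref{Avalues}, the term $r=0$ contributes $\lambda_{i+j}-l\lambda_i\lambda_j$ to $c_{k,l}$. The term $r=i$ is present only if $k>i$, and then it contributes $-(k-i)\lambda_i\lambda_j$. Adding these gives the formula.
\end{proof}

Taking $k=\lfloor n/2\rfloor$ in Lemma~\ref{coeffs} and applying Proposition~\ref{grunsky}, we obtain
\begin{equation}\label{size}
 |\sigma(\lambda_n)|\le\lfloor n^2/4\rfloor^{-1/2}
 \qquad\text{for $n\in\{i,j\}$ and all $\sigma$.}
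\end{equation}

\begin{lem}\label{divides}
Suppose that $f$ is indecomposable, and let $n\in\{i,j\}$. If $n\nmid d$, then $f(z)=D_d(z,\eta)+\beta$ for a root of unity $\eta$ and some $\beta\in\OO$.
\end{lem}

\begin{proof}
Put $e=\gcd(n,d)$ and $\eta=e\lambda_n$. By Lemma~\ref{integral}, $\eta$ is a nonzero algebraic integer. If $n\ge3e$, then $\lfloor n^2/4\rfloor\ge2e^2$, and \eqref{size} shows that all conjugates of $\eta$ have absolute value less than $1$. This is impossible, so $n=2e$.

Now \eqref{size} shows that $\eta$ is a root of unity. Since $ec_{e,e}=\eta$, the term $l=e$ in Proposition~\ref{grunsky} with $k=e$ is already equal to $1$. All other terms vanish, and so
\[
 F_e(\Psi(w))=w^e+\eta w^{-e}.
\]
Thus $D_{d/e}(F_e(\Psi(w)),\eta)$ and $f(\Psi(w))$ are both of the form $w^d+O(1)$. A polynomial that is bounded near infinity is constant, so
\[
 f(z)=D_{d/e}(F_e(z),\eta)+\beta
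\]
for some $\beta$. Here $F_e\in\Qbar[z]$ because $e<d$, and $d/e>2$ because $n<d$. Since $f$ is indecomposable, we must have $e=1$. Finally $F_1(z)=z$, as $\lambda_1=0$, and $\beta=f(0)-D_d(0,\eta)\in\OO$.
\end{proof}

\section{The Case $d=p^k$}

The lemmas above reduce Theorem~\ref{decomp} to excluding one configuration of indices.

\begin{prop}\label{dichotomy}
Let $f\in\Ccal$ be centered and indecomposable, of any degree $d$. Then either $f$ has one of the two forms in Theorem~\ref{decomp}, or the indices $i$ and $j$ both exist and both divide $d$.
\end{prop}

\begin{proof}
If $i$ does not exist, then $f=z^d+a_d$. If $i$ or $j$ exists and does not divide $d$, then $d\ge3$ and $f=D_d(z,\eta)+\beta$ by Lemma~\ref{divides}. Polynomials of these two kinds are decomposable when $d$ is composite. So $d$ is prime, and $f$ has one of the required forms.

It remains to rule out the possibility that $i\mid d$ and $j$ does not exist. In that case \eqref{logf} shows that $a_n=0$ whenever $i\nmid n$. Then $f$ is a polynomial in $z^i$ with $1<i<d$, and so it is decomposable.
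\end{proof}

\begin{prop}\label{primepower}
Theorem~\ref{decomp} holds when the degree is a prime power.
\end{prop}

\begin{proof}
By Lemma~\ref{reduce} and induction on the degree, we may assume that $f$ is centered and indecomposable. If $i<j$ both divide a prime power, then $i\mid j$, contrary to the definition of $j$. The result follows from Proposition~\ref{dichotomy}.
\end{proof}

\section{The Classification in Admissible Degrees}

When $d$ has several prime factors, it has divisors $i<j$ with $i\nmid j$. To exclude them we use the Grunsky coefficients with $k+l=i+j$.

\begin{proof}[Proof of Theorem~\ref{decomp}]
Every divisor greater than $1$ of an admissible integer is admissible. As before, we may therefore assume that $f$ is centered and indecomposable. By Proposition~\ref{dichotomy}, it suffices to derive a contradiction from the assumption that $i$ and $j$ exist and divide $d$. By Proposition~\ref{primepower}, we may also assume that $d\in\{6,10,12\}$ or that $d$ satisfies condition (3) in the definition of admissibility.

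Since $i<j$ are proper divisors of $d$, we have $i+j<d$. Write
\[
 m=\gcd(i,j),\qquad i=ma,\qquad j=mb,\qquad \gcd(i+j,d)=mc.
\]
Then $1<a<b$, $\gcd(a,b)=1$ and $c\mid a+b$. The integers $a,b,c$ are pairwise coprime divisors of $d$, so $abc\mid d$. By Lemma~\ref{integral}, the numbers
\[
 \mu=(i\lambda_i)(j\lambda_j)\qquad\text{and}\qquad \nu=mc\,\lambda_{i+j}
\]
lie in $\OO$, and $\mu\ne0$.

Take $k=m\lfloor(a+b)/2\rfloor$ and $l=i+j-k$. Then $i\le k\le l$, and Lemma~\ref{coeffs} gives
\[
 c_{k,l}=\lambda_{i+j}-j\lambda_i\lambda_j=\frac{a\nu-c\mu}{mac}.
\]
We have $kl=m^2s^2$, where $s=\lfloor(a+b)^2/4\rfloor^{1/2}$. Proposition~\ref{grunsky} therefore yields
\begin{equation}\label{key}
 |\sigma(a\nu-c\mu)|\le\frac{ac}{s}\qquad\text{for all $\sigma$.}
\end{equation}
Note that $s>r$ for every positive integer $r$ with $a+b>2r$. In particular $s>a$. If $a+b>2ac$, then $s>ac$, and \eqref{key} forces $a\nu=c\mu$. As $a$ and $c$ are coprime, we conclude that
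\begin{equation}\label{vanish}
 a+b>2ac\quad\Longrightarrow\quad
 \lambda_{i+j}=j\lambda_i\lambda_j\ \text{ and }\ \mu/a\in\OO.
\end{equation}

Suppose first that $d$ satisfies condition (3). Then $d$ is prime to $6$, so $a\ge5$. For $n\ge5$ we have $n^2/\lfloor n^2/4\rfloor\le25/6$, and so \eqref{size} gives
\begin{equation}\label{mubound}
 |\sigma(\mu)|\le\frac{25}{6}<5\qquad\text{for all $\sigma$.}
\end{equation}
The triple $(a,b,c)$ is not resonant, so $a+b>2ac$ or $a\ge6c$. If $a+b>2ac$, then by \eqref{vanish} and \eqref{mubound}, $\mu/a$ is a nonzero algebraic integer whose conjugates all have absolute value less than $1$. This is impossible. If $a\ge6c$, then \eqref{key} and \eqref{mubound} give
\[
 |\sigma(\nu)|\le\frac cs+\frac ca|\sigma(\mu)|<\frac{6c}{a}\le1
\]
for all $\sigma$, and hence $\nu=0$. Now \eqref{key} reads $|\sigma(\mu)|\le a/s<1$, which contradicts $\mu\ne0$.

Suppose next that $d\in\{6,10,12\}$. Then $c=1$, and $(a,b)$ is one of $(2,3)$, $(2,5)$ and $(3,4)$. Thus \eqref{vanish} applies. After replacing $f$ by a Galois conjugate, we may assume that $|\mu|\ge a$, so that
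\[
 x:=m^2|\lambda_i\lambda_j|=\frac{|\mu|}{ab}\ge\frac1b.
\]
By Lemma~\ref{coeffs} and \eqref{vanish},
\[
 c_{m,i-m}=\lambda_i,\qquad c_{m,j-m}=\lambda_j,\qquad
 c_{m,i+j-m}=-m(a-1)\lambda_i\lambda_j.
\]
We keep these three terms in Proposition~\ref{grunsky} with $k=m$, and apply the inequality of arithmetic and geometric means to the first two. This gives
\[
 2\sqrt{(a-1)(b-1)}\,x+(a+b-1)(a-1)^2x^2\le1.
\]
At $x=1/b$, the left side equals $\frac{2\sqrt2}{3}+\frac49$, $\frac45+\frac6{25}$ and $\frac{\sqrt6}{2}+\frac32$ in the three cases. Each of these exceeds $1$, which is the desired contradiction.
\end{proof}

We now return to dynamics.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ has potentially good reduction everywhere. After conjugation, $f$ is monic and lies in $\OO[z]$. Each critical point is a root of a monic polynomial $f^r-f^s$ with $r>s$, so it lies in $\OO$. Each $f^\sigma$ is monic and PCF, so its filled Julia set is a continuum of capacity $1$ containing its critical values. Hence $f\in\Ccal$, and Theorem~\ref{decomp} applies.

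If every factor is unicritical, we are done. Otherwise, write $f=g\circ u\circ h$, where $u(z)=D_q(z+\alpha,\eta)+\beta$ with $q\ge3$, and where $g$ and $h$ are monic, possibly of degree one. Let $\Kcal$ be the filled Julia set of $f$. By \eqref{pullback}, $S=g^{-1}(\Kcal)$ is a continuum of capacity $1$. It contains the critical values $\beta\pm2\eta^{q/2}$ of $u$, which are at distance $4$ from each other. Therefore $S$ is a segment, and
\[
 \Phi_S^{-1}(w)=\gamma+w+\theta w^{-1}
\]
for some $\gamma,\theta\in\CC$ with $|\theta|=1$. Let $e=\deg g$. By \eqref{pullback} we have $g(\gamma+w+\theta w^{-1})=w^e+O(1)$, so $g(z)-D_e(z-\gamma,\theta)$ is constant. It follows that $\Kcal=g(S)$ is also a segment. A polynomial of degree $d\ge2$ with a completely invariant segment is conjugate to $\pm T_d$ \cite[Section 1.4]{Beardon}.

Conversely, $\pm T_d$ has integer coefficients and becomes monic after scaling by a root of unity. Let $f$ be a PCF composition of unicritical polynomials. Conjugate $f$ so that it is monic and the critical point of its innermost factor is $0$. We can then write
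\[
 f=g_r\circ\dots\circ g_1,\qquad g_n(z)=z^{d_n}+\beta_n,\qquad d_n\ge2.
\]
Let $v$ be a finite place, and suppose that $M=\max_n|\beta_n|_v>1$. Whenever $|z|_v\ge M$, we have $|g_n(z)|_v\ge|z|_v^2$ for every $n$. Choose $t$ with $|\beta_t|_v=M$. Since $\beta_t$ is a critical value of $g_t$, the point $g_r\circ\dots\circ g_{t+1}(\beta_t)$ is a critical value of $f$, and its orbit is $v$-adically unbounded. This contradicts the assumption that $f$ is PCF. So every $\beta_n$ lies in $\OO$, and $f\in\OO[z]$.
\end{proof}

We close this section by verifying the claims made in the introduction about admissible degrees.

\begin{prop}\label{density}
Every $d=p^rq^s\ge2$ with primes $p,q\ge5$ is admissible. The set of admissible integers has positive lower density.
\end{prop}

\begin{proof}
In a resonant triple we have $2a<a+b\le2ac$, so $c>1$. Thus $a,b,c$ are pairwise coprime and greater than $1$, and $abc$ has at least three distinct prime factors. This proves the first claim.

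For the second, write $a+b=kc$. Then $k\le2a$, $b>kc/2$ and $c>a/6$. Hence
\[
 \sum_{\text{resonant}}\frac1{abc}
 \le\sum_{a\ge2}\frac1a\sum_{c>a/6}\frac2{c^2}\sum_{k\le2a}\frac1k
 \ll\sum_{a\ge2}\frac{\log 2a}{a^2}<\infty.
\]
Let $n_1,n_2,\dots$ list the numbers $2$, $3$ and the products $abc$ of resonant triples. By the Heilbronn--Rohrbach inequality \cite[Chapter V]{HR}, the integers divisible by none of $n_1,\dots,n_t$ have density at least $\prod_{r\le t}(1-1/n_r)$. The multiples of the remaining $n_r$ have upper density at most $\sum_{r>t}1/n_r$. Letting $t\to\infty$, we see that condition (3) holds on a set of lower density at least $\prod_r(1-1/n_r)>0$.
\end{proof}

\section{Plane Trees with One Bad Prime}

A \emph{Shabat polynomial} is a polynomial $P\in\Qbar[z]$ of degree at least $2$ whose critical values lie in $\{0,1\}$. Up to an affine change of $z$, it is determined by the bicolored plane tree $P^{-1}([0,1])$. We say that the tree has \emph{good reduction} at a finite place $v$ of $\Qbar$ if, after an affine change of $z$ over the completion at $v$, the polynomial $P$ has integral coefficients, a unit leading coefficient, and a separable, tamely ramified reduction.

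By a theorem of Beckmann \cite{Beckmann}, which builds on work of Grothendieck and Fulton, the tree has good reduction above every prime that does not divide the order of its monodromy group. Theorem~\ref{decomp} gives a converse when there is only one bad prime.

\begin{thm}\label{trees}
Let $p$ be a prime. The tree of a Shabat polynomial $P$ has good reduction at every finite place not above $p$ if and only if the monodromy group of $P$ is a $p$-group.
\end{thm}

\begin{proof}
One direction is Beckmann's theorem. For the other, assume good reduction away from $p$. Tameness at infinity shows that $d=\deg P$ is a power of $p$. Change $z$ so that $P$ is monic and $P(0)=0$. We claim that $P\in\Ccal$.

Let $v\nmid p$. Then $P(z)=Q(\alpha z+\beta)$, where $Q$ is $v$-integral with a unit leading coefficient. Comparing leading coefficients shows that $\alpha$ is a unit, and $\beta$ is integral because it is a root of $Q$. Thus $P$ and $P'/d$ are $v$-integral.

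For $v\mid p$ we use the argument for prime-power degrees of Epstein \cite{Epstein} and Anderson \cite[Proposition 4.2]{Anderson}. For $0<n<d$, the coefficient of $z^n$ in $P$ is $\pm(d/n)s_{d-n}$, where $s_r$ is the $r$th elementary symmetric function of the critical points. Here $|d/n|_v<1$. Let $\xi$ be a critical point of largest absolute value. If $|\xi|_v>1$, then the leading term of $P(\xi)$ dominates, so $|P(\xi)|_v>1$. This contradicts $P(\xi)\in\{0,1\}$. Hence the critical points are $v$-integral, and so are the coefficients.

Every conjugate of $P$ has its critical values in $[0,1]$, a continuum of capacity $\frac14$. This proves the claim.

Now decompose $P$ as in Theorem~\ref{decomp}. Suppose that $P=g\circ u\circ h$ with $u$ a Dickson factor. Then $g^{-1}([0,1])$ is a continuum of capacity less than $1$ containing the two critical values of $u$. These are at distance $4$, which is impossible. So $P$ is a composition of polynomials $(z+\alpha)^p+\beta$. Its monodromy group embeds in an iterated wreath product of cyclic groups of order $p$, and is therefore a $p$-group.
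\end{proof}

With two bad primes, the monodromy group need not even be solvable. The Shabat polynomial $z^4(5-4z)$ has good reduction outside $\{2,5\}$, and its monodromy group is $S_5$.

\end{document}
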